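\documentclass[11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\V}{\mathrm V}
\newcommand{\C}{\mathrm C}
\newcommand{\D}{\mathrm D}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\fpr}{\mathrm{fpr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
\newcommand{\Z}[1]{\mathbf Z(#1)}

\begin{document}

\title{On the fixity of vertex-transitive graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a valency $d$ and a number $\eps>0$. We prove that, if a non-identity automorphism of a finite connected $d$-valent vertex-transitive graph fixes a proportion $\eps$ of the vertices, then the graph is built, like a Praeger-Xu graph, from mutually normalising copies of one group of bounded order. This answers a problem of Poto\v{c}nik and Spiga in every valency. We also prove that all such automorphisms together generate a group of bounded exponent. Both results come from a structure theorem for arbitrary finite permutation groups of large fixity.
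\end{abstract}

\maketitle

\section{Introduction}

The {\em fixity} of a permutation group is the largest number of points fixed by one of its non-identity elements, and the fixity of a graph is that of its automorphism group. Dividing by the number of points gives the {\em relative fixity}. For primitive groups this parameter has been studied since Jordan, and the primitive groups of large relative fixity are known through the work of Liebeck and Saxl~\cite{LS}, Guralnick and Magaard~\cite{GM}, and Burness and Guralnick~\cite{BG}. Much less is known about imprimitive groups, which are the ones that matter most for graphs of bounded valency.

Poto\v{c}nik and Spiga~\cite{PS} proved that, with six exceptions, a connected $4$-valent vertex- and edge-transitive graph of relative fixity greater than $1/3$ is a Praeger-Xu graph. They obtained a parallel result in valency $3$, and asked for a small constant $c_d$ and a well-understood family $\mathcal F_d$ playing the same roles in each valency $d$; see \cite[Problem~1.5]{PS}. Since then, Barbieri, Grazian and Spiga~\cite{BGS} have treated fixed edges in valencies $3$ and $4$. Lehner, Poto\v{c}nik and Spiga~\cite{LPS} have shown that the relative fixity tends to $0$ for arc-transitive graphs with a given quasiprimitive local group, provided that this local group forces the vertex-stabilisers to have bounded order. An obstacle to a general result has been the lack of an analogue of the Praeger-Xu graphs in valency $5$ and beyond; see \cite[Section~1.2]{BSS}, and see~\cite{DW} for a recent generalisation that keeps their cyclic shape.

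We show that a single feature of the Praeger-Xu graphs accounts for large fixity in every valency. Their automorphisms with many fixed points come from the base group of $\C_2\wr\D_r$, which is generated by small subgroups normalising one another. Borrowing a word from lamplighter groups, we call a subgroup $L$ of a group $G$ a {\em lamp} of $G$ if $L$ is normal in its normal closure $\langle L^G\rangle$. Throughout, groups of prime order count as simple groups.

\begin{theorem}\label{thm:lamp}
For every positive integer $d$ and every $\eps>0$ there is a constant $c$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$ and let $G\le\Aut(\Gamma)$ be vertex-transitive. If some non-identity element of $G$ fixes at least $\eps|\V\Gamma|$ vertices, then $G$ has a lamp $L$ such that $|L|\le c$ and $L_v\ne1$ for at least half of the vertices $v$.
\end{theorem}

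Conversely, such a lamp contains a non-identity element fixing more than $|\V\Gamma|/2c$ vertices. So Theorem~\ref{thm:lamp} characterises the families of bounded valency whose relative fixity is bounded away from $0$. In the problem of Poto\v{c}nik and Spiga, $c_d$ may be {\em any} positive number. The corresponding family $\mathcal F_d$ is described in coordinates in Section~\ref{sub:PX}.

The next result controls all automorphisms with many fixed points at once. It says that they generate a group made of boundedly many layers, each resembling the base group $\C_2^r$.

\begin{theorem}\label{thm:radical}
For every positive integer $d$ and every $\eps>0$ there is a constant $c$ with the following property. Let $\Gamma$ be a finite connected graph of valency at most $d$, let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $R_\eps(G)$ be the subgroup generated by the elements of $G$ fixing at least $\eps|\V\Gamma|$ vertices. Then $R_\eps(G)$ has a characteristic series of length at most $c$ whose factors are direct products of simple groups of order at most $c$. In particular, its exponent is bounded in terms of $d$ and $\eps$.
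\end{theorem}

Above the threshold $1/2$, two kinds of lamps suffice, whatever the valency.

\begin{theorem}\label{thm:half}
Let $G$ be a finite permutation group in which some non-identity element fixes more than half of the points. Then $G$ has a lamp $L$ that is not semiregular and is either of prime order or quasisimple. If $G$ is a vertex-transitive group of automorphisms of a connected graph of valency $d$, then $L$ can be chosen with $|L|$ bounded in terms of $d$.
\end{theorem}

The constant $1/2$ is best possible, already in valency $5$. Indeed, for odd $n\ge5$, the Cartesian product of $K_4$ and the $n$-cycle has relative fixity $1/2$, while its automorphism group $\Sym(4)\times\D_n$ is soluble and has a regular Fitting subgroup.

Theorem~\ref{thm:lamp} has a counterpart for all finite permutation groups, transitive or not. The closest earlier result that we know of outside the primitive setting is~\cite{PS2}, on transitive groups whose stabilisers are $2$-groups.

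\begin{theorem}\label{thm:groups}
For every $\eps>0$ there is a constant $c$ such that every finite permutation group of degree $n$ and relative fixity at least $\eps$ has a lamp $L$ satisfying one of the following:
\begin{description}
\item[(i)] $|L|\le c$, and some non-identity element of $L$ fixes at least $n/c$ points;
\item[(ii)] $L$ is simple and has at least $n/c$ fixed points;
\item[(iii)] $L$ has a unique maximal normal subgroup $L_0$, the group $L/L_0$ is alternating or is classical over a field of order at most $c$, and some $h\in L\setminus L_0$ fixes at least $n/c$ points and satisfies $|L_0:\cent{L_0}h|\le c$.
\end{description}
\end{theorem}

Case (ii) is illustrated by $T\wr\C_2$ on $2|T|$ points, with $T$ any simple group, and case (iii) by $\Alt(m)$ and $\mathrm{AGL}_m(2)$ in their natural actions.

We record two consequences. A vertex-transitive group $G\le\Aut(\Gamma)$ is {\em locally-$P$} if $G_v$ induces the permutation group $P$ on the neighbours of $v$.

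\begin{corollary}\label{cor:zero}
Consider finite connected graphs $\Gamma$ and vertex-transitive groups $G\le\Aut(\Gamma)$.
\begin{description}
\item[(i)] For each fixed valency, the relative fixity of $G$ tends to $0$ as the girth of $\Gamma$ tends to infinity.
\item[(ii)] Let $P$ be a finite transitive permutation group. The relative fixity of locally-$P$ groups $G$ tends to $0$ as $|\V\Gamma|\to\infty$ if and only if $P$ is quasiprimitive.
\end{description}
\end{corollary}

Part (ii) removes the hypothesis on vertex-stabilisers from the main theorem of~\cite{LPS} and adds its converse. Our methods also answer, for soluble groups, Spiga's question on the orders of elements of a vertex-stabiliser (see \cite[Section~1]{PTV}).

\begin{corollary}\label{cor:soluble}
If $G$ is a soluble vertex-transitive group of automorphisms of a finite connected graph of valency $d$, then the exponent and the derived length of $G_v$ are bounded in terms of $d$.
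\end{corollary}

The classification of finite simple groups enters only through Section~\ref{sec:simple}. Proposition~\ref{prop:reduction}, the first assertion of Theorem~\ref{thm:half} and Corollary~\ref{cor:soluble} do not depend on it. Our constants are large, so in valencies $3$ and $4$ our results do not replace the exact lists of~\cite{PS}. This leaves the following problem.

\begin{problem}{\rm
Determine the order of growth, as $\eps\to0$, of the best constant $c$ in Theorem~\ref{thm:lamp}.}
\end{problem}

\subsection{Basic terminology and notation}\label{sub:notation}

All groups and graphs are finite, and we always assume $0<\eps\le1$. A quantity is {\em $(a,b,\ldots)$-bounded} if it is at most a function of $a,b,\ldots$ alone. Groups act on the right, $g^x=x^{-1}gx$ and $[g,x]=g^{-1}g^x$. If $G$ acts on $\Omega$, not necessarily faithfully, then $\fpr(g)$ is the proportion of points of $\Omega$ fixed by $g$. We write $\Gamma(v)$ for the neighbourhood of a vertex $v$, and $G_{vw}=G_v\cap G_w$. The theorems of Schur, Dietzmann and Baer-Suzuki, and the basic properties of components, can be found in~\cite{Isaacs}.

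A group is {\em $b$-small} if all its simple sections have order at most $b$. In a connected graph of valency at most $d$, every vertex-stabiliser is $d!$-small. To see this, list the vertices, starting from the fixed one, so that each is adjacent to an earlier one. Fixing their neighbourhoods pointwise in turn gives a subnormal series whose factors embed in $\Sym(d)$.

\subsection{Graphs of Praeger-Xu type}\label{sub:PX}

Let $N$ be a group generated by normal subgroups isomorphic to a group $L$. Then $N/\Z N$ embeds in a direct power of $\Aut(L)$. If $|L|$ is prime, then $N$ is elementary abelian, and if $L$ is quasisimple, then $N$ is a central product of copies of $L$.

Let $\Delta$ be a graph, with loops and multiple edges allowed. Choose a subgroup $U_x\le N$ for each vertex $x$ of $\Delta$, and an orientation and an element $\zeta_e\in N$ for each edge $e$. Form the graph with
\begin{equation}\label{eq:PX}
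\hbox{vertices }(x,U_xn)\quad\hbox{and}\quad\hbox{edges }\{(x,U_xn),(y,U_y\zeta_en)\},
\end{equation}
where $n\in N$ and $e$ runs from $x$ to $y$. If $\Gamma$ and $L$ are as in Theorem~\ref{thm:lamp}, then $\Gamma$ has this form with $N=\langle L^G\rangle$, and $L\cap U_x\ne1$ for at least half of the vertices $x$. Indeed, take the vertices and edges of $\Delta$ to be the $N$-orbits on those of $\Gamma$, and take $U_x$ to be the stabiliser of a representative of $x$. We let $\mathcal F_d$ consist of the connected $d$-valent vertex-transitive graphs~\eqref{eq:PX} in which $|L|\le c$ and one of the given copies of $L$ meets at least half of the $U_x$ non-trivially.

The Praeger-Xu graph $\C(r,s)$ of~\cite{PX} arises when $\Delta$ is the cycle on $\mathbb Z_r$, $N=\langle\tau_i\mid i\in\mathbb Z_r\rangle\cong\C_2^r$, every $\zeta_e$ is trivial, and $U_x=\langle\tau_i\mid i\ne x,\ldots,x+s-1\rangle$. For $s<2r/3$ one can take $L=\langle\tau_0,\tau_{\lfloor r/2\rfloor}\rangle$. The graphs $\mathrm{DW}_m$ of relative fixity $1/3$ in~\cite{PS} arise from a cycle with $N=L=\Sym(3)$, $U_x=\langle(1\,2)\rangle$ and $\zeta_e=(2\,3)$. Once the valency is allowed to grow, the shape of $\Delta$ cannot be restricted: for every connected vertex-transitive graph $\Delta$, the lexicographic product $\Delta[2K_1]$ has an automorphism moving just two vertices.

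\subsection{Normal quotients}\label{sub:quot}

Let $\Gamma$ be connected, let $G\le\Aut(\Gamma)$ be vertex-transitive and let $N\unlhd G$. The vertices of $\Gamma/N$ are the $N$-orbits, two distinct orbits being adjacent if an edge of $\Gamma$ joins them. If $K$ is the kernel of $G$ on the $N$-orbits, then $K=NK_v$ for every $v$, and $G/K$ acts faithfully and vertex-transitively on the connected graph $\Gamma/N$, with stabiliser isomorphic to $G_v/K_v$. Passing to $\Gamma/N$ does not decrease fixed-point-ratios and does not increase the valency. If $N$ is not semiregular, then by connectivity $N_v$ moves a neighbour of $v$, so the valency strictly decreases.

\subsection{Miscellanea}

\begin{lemma}\label{lem:average}
Let $G$ act on $\Omega$ and let $g\in G$ have a fixed point.
\begin{description}
\item[(i)] If $X\le G$, then $g$ fixes a point $v$ such that $g^x\in G_v$ for at least $\fpr(g)|X|$ elements $x\in X$.
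\item[(ii)] If $Y\unlhd G$, then for some point $v$ the element $Yg$ of $G/Y$ has fixed-point-ratio at least $\fpr(g)$ on the cosets of $G_vY/Y$.
\item[(iii)] If $X\le G$ commutes with $X^g$, then there are a point $v$ and right cosets $C_u$ of $X_v$ in $X$, one for each $u\in X$, such that $u^x\in C_u$ for at least $\fpr(g)^2|X|^2$ pairs $(u,x)\in X\times X$.
\end{description}
\end{lemma}

\begin{proof}
There are $\fpr(g)|\Omega||X|$ pairs $(v,x)$ with $g^x\in G_v$, so some $v$ lies in at least $\fpr(g)|X|$ of them. If $(v,z)$ is such a pair, then $v^{z^{-1}}$ satisfies (i). For (ii), take an orbit on which $g$ has fixed-point-ratio at least $\fpr(g)$, and pass to the $Y$-orbits in it.

For (iii), let $v$ be as in (i) and let $D=\{x\in X\mid g^x\in G_v\}$. For $x,y\in D$ put $u=xy^{-1}$. Then $G_v$ contains
$$[g,y][g,x]^{-1}=(y^{-1}x)^g\,yx^{-1}=(u^x)^gu^{-1}.$$
If $(x',y')\in D\times D$ gives the same $u$, then $(u^x(u^{x'})^{-1})^g\in G_v$, and hence $u^x(u^{x'})^{-1}\in X_v$ because $g\in G_v$. So the coset $X_vu^x$ depends only on $u$. The $|D|^2$ pairs $(u,x)$ so obtained are distinct.
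\end{proof}

For a positive integer $c$, call a group {\em $c$-layered} if it has a subnormal series of length at most $c$ whose factors are direct products of simple groups of order at most $c$. Quotients and direct products of $c$-layered groups are $c$-layered, and an extension of a $c$-layered group by a $c'$-layered group is $(c+c')$-layered.

\begin{lemma}\label{lem:layered}
The following hold.
\begin{description}
\item[(i)] The series of a $c$-layered group can be chosen to consist of characteristic subgroups.
\item[(ii)] A subgroup of a direct product of groups of order at most $c$ is $c$-layered. Hence a subgroup of a $c$-layered group is $c^2$-layered.
\item[(iii)] A group generated by normal subgroups of order at most $c$ is $c$-layered.
\item[(iv)] A $k$-generated subgroup of a $c$-layered group has $(c,k)$-bounded order.
\end{description}
\end{lemma}

\begin{proof}
Given a group $X$, let $X_0=X$ and let $X_{i+1}$ be the least normal subgroup of $X_i$ whose quotient is a direct product of simple groups. A normal subgroup of a direct product of simple groups is again such a product. So this characteristic series descends at least as fast as any series as in the definition, which gives (i). The images of the $X_i$ under any homomorphism decrease strictly until they become trivial, which gives (ii).

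For (iii), let $X$ be generated by the normal subgroups $L_k$, and choose in each $L_k$ a maximal chain $1=L_{k,0}<L_{k,1}<\cdots$ of normal subgroups of $X$, repeating $L_k$ at the end. Put $N_j=\prod_kL_{k,j}$. Then $N_c=X$, and $N_{j+1}/N_j$ is a product of minimal normal subgroups of $X/N_j$ of order at most $c$.

Finally, a $k$-generated group has a $(c,k)$-bounded number of subgroups of index at most $c$. So a $k$-generated direct product of groups of order at most $c$ has $(c,k)$-bounded order. Now (iv) follows from (ii) and Schreier's bound on the number of generators of a subgroup, by induction on the length of the series.
\end{proof}

\section{Reduction to simple groups}\label{sec:reduction}

A basic tool of~\cite{PS} is that an element with many fixed points centralises a large part of every semiregular normal subgroup. The next lemma extends this to normal subgroups whose non-identity elements merely have few fixed points. It is an averaged form of the commutator argument that goes back to Bochert.

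\begin{lemma}\label{lem:comm}
Let $G$ act on $\Omega$, let $X,Y\le G$, and let $g\in G$ satisfy $\fpr(g)\ge\alpha>0$. If $[g,x]\in Y$ for at most $\alpha^2|X|/2$ elements $x\in X$, then there is $x\in X$ with $[g,x]\notin Y$ and $\fpr([g,x])\ge\alpha^2/2$.
\end{lemma}

\begin{proof}
Let $p(v)$ be the proportion of $x\in X$ such that $g^x$ fixes $v$. The mean of $p$ over $\Omega$ is $\fpr(g)$, so the mean of $p^2$ is at least $\alpha^2$. The latter is also the mean, over $x,y\in X$, of the proportion of points fixed by both $g^x$ and $g^y$. These points are fixed by $(g^y)^{-1}g^x=[g,xy^{-1}]^y$. Hence the mean of $\fpr([g,x])$ over $x\in X$ is at least $\alpha^2$. The elements $x$ with $[g,x]\in Y$ contribute at most $\alpha^2/2$ to it.
\end{proof}

We also need a standard construction of a self-centralising normal subgroup. Call a group {\em semisimple} if it is a direct product of non-abelian simple groups.

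\begin{lemma}\label{lem:selfcent}
Every group $G$ has normal subgroups $A\le B\le Y$ such that $A$ and $B/A$ are abelian, $Y/B$ is semisimple, and $\cent GY\le Y$.
\end{lemma}

\begin{proof}
Let $A$ be a maximal abelian normal subgroup. Let $Y/A$ be the product of the minimal normal subgroups of $G/A$ contained in $\cent GA/A$, and let $B/A$ be the product of the abelian ones. Then $A\le\cent GY\le\cent GA$. If $\cent GY\ne A$, then $\cent GY/A$ contains a minimal normal subgroup $E/A$ of $G/A$. But then $E\le Y\cap\cent GY$ is abelian, contrary to the choice of $A$.
\end{proof}

The following result is the core of the paper. Like Neumann's theorem on the commuting probability~\cite{Neumann}, it turns a statistical hypothesis into a subgroup generated by small conjugacy classes.

\begin{proposition}\label{prop:reduction}
For every $\eps>0$ there is an integer $m$ such that every permutation group $G$ of relative fixity at least $\eps$ has a lamp $L$ and an element $1\ne h\in L$ with $\fpr(h)\ge1/m$, satisfying one of the following:
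\begin{description}
\item[(i)] $|L|\le m$;
\item[(ii)] $|L|$ is prime;
\item[(iii)] $L$ has a unique maximal normal subgroup $L_0$, the group $L/L_0$ is non-abelian, $h\notin L_0$, and $|L_0:\cent{L_0}h|\le m$.
\end{description}
In case {\bf (iii)}, $|L|$ is $(m,|L/L_0|)$-bounded.
\end{proposition}

\begin{proof}
In this proof ``bounded'' means $\eps$-bounded. For $X\le G$, let $\rho(X)$ be the relative fixity of $X$, with $\rho(1)=0$.
\smallskip

\noindent{\bf Step 1:} There is a series $1=M_0\le\cdots\le M_t$ of normal subgroups of $G$, of bounded length and with abelian or semisimple factors, such that $\rho(M_t)\ge\eps^2/2$.
\smallskip

Let $k=\lceil\log_2(2/\eps^2)\rceil$. Put $Y_0=1$, and let $Y_{i+1}/Y_i$ be the subgroup $Y$ given by Lemma~\ref{lem:selfcent} for $G/Y_i$. Let $g\ne1$ satisfy $\fpr(g)\ge\eps$. If $g\in Y_k$, then $\rho(Y_k)\ge\eps$. Otherwise $g$ centralises none of the $k$ factors $Y_{i+1}/Y_i$ with $i<k$, so $|Y_k:\cent{Y_k}g|\ge2^k\ge2/\eps^2$. Lemma~\ref{lem:comm}, with $X=Y_k$ and $Y=1$, then gives $\rho(Y_k)\ge\eps^2/2$. Refining the series $(Y_i)$ gives the claim with $t=3k$.
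\smallskip

\noindent{\bf Step 2:} The function $\rho$ has a large jump along this series.
\smallskip

Define $\alpha_t=\eps^2/2$ and $\alpha_{j-1}=\alpha_j^4/8$. Let $j$ be least with $\rho(M_j)\ge\alpha_j$, so that $j\ge1$. Put
$$N=M_j,\qquad M=M_{j-1},\qquad\alpha=\alpha_j,\qquad\delta=\alpha^2/2.$$
Then $1/\delta$ is bounded and $\rho(M)<\delta^2/2$. By Lemma~\ref{lem:comm} with $Y=1$, the following holds for $h\in G$ and $X\le G$:
\begin{equation}\label{eq:jump}
\hbox{if }\fpr(h)\ge\delta\hbox{ and }[h,x]\in M\hbox{ for all }x\in X,\hbox{ then }|X:\cent Xh|<2/\delta^2.
\end{equation}
From now on let $g$ be a non-identity element of $N$ with $\fpr(g)\ge\alpha$. Note that $g\notin M$.
\smallskip

\noindent{\bf Step 3:} Either (iii) holds, or there is $h\in N\setminus M$ with $\fpr(h)\ge\delta$ such that $Mh$ has boundedly many conjugates in $N/M$.
\smallskip

If $N/M$ is abelian, take $h=g$. Otherwise write $N/M=T_1\times\cdots\times T_r$ with the $T_i$ non-abelian simple, write $Mg=(g_1,\ldots,g_r)$, and let $k_i=|g_i^{T_i}|$.

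Suppose first that $k_i\ge1/\delta$ for some $i$. Let $L$ be minimal among the normal subgroups of $N$ whose image in $N/M$ is $T_i$, and let $L_0=L\cap M$. Since $L\unlhd N\unlhd G$, the group $L$ is a lamp. Suppose that $E\unlhd L$ and $E\not\le L_0$. Then all $N$-conjugates of $E$ are normal in $L$ and map onto $T_i$. If two normal subgroups of $L$ map onto $T_i$, then so does their commutator, and hence so does their intersection. Thus $\bigcap_{x\in N}E^x$ maps onto $T_i$, and $E=L$ by minimality. So $L_0$ is the unique maximal normal subgroup of $L$.

The proportion of $x\in L$ with $[g,x]\in M$ is $1/k_i\le\delta$. By Lemma~\ref{lem:comm} there is $h\in L\setminus L_0$ with $\fpr(h)\ge\delta$, and~\eqref{eq:jump} with $X=L_0$ gives (iii).

Suppose now that $k_i<1/\delta$ for all $i$. If $\prod_ik_i<1/\delta$, take $h=g$. Otherwise choose a minimal set $J$ with $\prod_{i\in J}k_i\ge1/\delta$. This product is less than $1/\delta^2$. For $i\in J$ we have $k_i>1$, and so $|T_i|\le k_i!$. Hence $\prod_{i\in J}T_i$ is a normal subgroup of $N/M$ of bounded order. Apply Lemma~\ref{lem:comm} with $X$ its preimage in $N$ and $Y=M$. We obtain $h\in X\setminus M$ with $\fpr(h)\ge\delta$, as required.
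\smallskip

\noindent{\bf Step 4:} In the second case of Step 3, (i) or (ii) holds.
\smallskip

Apply~\eqref{eq:jump} with $X$ the preimage of $\cent{N/M}{Mh}$. It shows that $|h^N|$ is bounded. Replacing $h$ by a power, we may assume that $h$ has prime order $p$. If $p\le|h^N|$, then $L=\langle h^N\rangle$ has bounded order by Dietzmann's theorem, and $L\unlhd N\unlhd G$. This gives (i). If $p>|h^N|$, then each $G$-conjugate of $h$ permutes the set $h^N$ trivially. So $\langle h^G\rangle$ is abelian, and $L=\langle h\rangle$ satisfies (ii).
\smallskip

Finally, in case (iii) the group $L$ is perfect and is generated by the class $h^L$, which has at most $m|L/L_0|$ elements. So $|L:\Z L|\le(m|L/L_0|)!$, and Schur's theorem bounds $|L|$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lamp} and~\ref{thm:groups}}\label{sec:simple}

We use the following known facts. There is an absolute constant $0<a\le1$ such that the statements below hold for every simple group $T$ of Lie type over $\mathbb F_q$, with a $BN$-pair of rank $\ell$, and every $1\ne t\in T$. (The Tits group is counted as sporadic.)
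\begin{enumerate}
\item[(L1)] $q^{a\ell^2}\le|T|\le q^{\ell^2/a}$, and $\ell!$ divides $|T|$. This follows from the orders of $T$ and of its Weyl group.
\item[(L2)] Every proper subgroup of $T$ has index at least $q^{a\ell}$; see~\cite{LanSei}.
\item[(L3)] $T$ is generated by at most $\ell/a$ conjugates of $t$; see~\cite{GS}.
\item[(L4)] $\sum_{\chi\in\mathrm{Irr}(T)}\chi(1)^{-2}\le1/a$; see \cite[Theorem~1.1]{LSh}.
\item[(L5)] $|\chi(t)|\le\chi(1)^{1-a\log|t^T|/\log|T|}$ for all $\chi\in\mathrm{Irr}(T)$; see \cite[Theorem~A]{LT}.
\end{enumerate}

\begin{lemma}\label{lem:Lie}
If $T$ as above acts transitively on $n$ points and $1\ne t\in T$, then $\fpr(t)\le(2/a)\,n^{-a^3/5\ell}$.
\end{lemma}

\begin{proof}
By (L1), (L2) and (L5), we have $|\chi(t)|\le\chi(1)^{1-a^3/\ell}$. Write the permutation character as $\sum m_\chi\chi$, so that $m_\chi\le\chi(1)$ and $\sum m_\chi\chi(1)=n$. By (L4), the characters of degree at most $n^{1/5}$ satisfy $\sum\chi(1)^2\le n^{4/5}/a$, so they contribute at most $n^{-1/5}/a$ to $\fpr(t)$. The others contribute at most $n^{-a^3/5\ell}$.
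\end{proof}

\begin{lemma}\label{lem:simple}
Let $T$ be a non-abelian simple group or a symmetric group, acting transitively, not necessarily faithfully, with $b$-small point-stabilisers. If some $1\ne t\in T$ satisfies $\fpr(t)\ge\eps$, then $|T|$ is $(b,\eps)$-bounded.
\end{lemma}

\begin{proof}
We may ignore the sporadic groups. Let $T$ be of Lie type, acting on $n$ points. If $n=1$, then $|T|\le b$, so assume $n>1$. By Lemma~\ref{lem:Lie}, $n^{1/\ell}$ is $\eps$-bounded. By (L2), this bounds $q$. The order of a stabiliser has no prime divisor greater than $b$, and the $p$-part of $\ell!$ is at most $2^\ell$ for each prime $p$. So (L1) gives $n\ge\ell!/2^{b\ell}$, which bounds $\ell$.

Now let $T$ be $\Alt(r)$ or $\Sym(r)$. Put $k=\max\{5,\lceil2/\eps^2\rceil\}$ and assume $r\ge2k+3$. Choose a set $E$ of $k$ letters that is not invariant under $t$. The centraliser of $t$ in $\Alt(E)$ is a proper subgroup, so it has index at least $k$. By Lemma~\ref{lem:comm}, there is $s=[t,x]\ne1$ with $x\in\Alt(E)$ and $\fpr(s)\ge\eps^2/2$. Note that $s$ moves at most $2k$ letters.

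Let $i$ be a letter moved by $s$, and let $F$ consist of $i$ and the letters fixed by $s$. For $y\in F$, let $s_y$ be obtained by writing $y$ in place of $i$ in the non-trivial cycles of $s$. The $s_y$ are the conjugates of $s$ under $\Alt(F)$. By Lemma~\ref{lem:average}(i), some point-stabiliser contains $s_y$ for at least $\eps^2(r-2k)/2$ letters $y$. For $y\ne z$, the element $s_y^{-1}s_z=[s_y,(y\,z)]$ is a $3$-cycle on $\{i^s,y,z\}$. Hence this stabiliser contains an alternating group of degree at least $\eps^2(r-2k)/2$, which bounds $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lamp}]
Let $m$, $L$ and $h$ be as in Proposition~\ref{prop:reduction}, and recall that the vertex-stabilisers are $d!$-small. In case (ii), $L=\langle h\rangle$ fixes a vertex, so $|L|\le d!$. In case (iii), Lemma~\ref{lem:average}(ii), applied to $L_0\unlhd L$, and Lemma~\ref{lem:simple} bound $|L/L_0|$. Thus $|L|$ is $(d,\eps)$-bounded in all cases.

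Choose $x_1,\ldots,x_m\in G$ independently and uniformly at random. By transitivity, a given vertex is moved by all of $h^{x_1},\ldots,h^{x_m}$ with probability at most $(1-1/m)^m<1/2$. So, for some choice of the $x_i$, the group $L^{x_1}\cdots L^{x_m}$ has non-trivial stabilisers at more than half of the vertices. It is normal in $\langle L^G\rangle$, hence is a lamp, and its order is at most $|L|^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We may assume that case (iii) of Proposition~\ref{prop:reduction} holds. Put $T=L/L_0$. If $|T|$ is $\eps$-bounded, then conclusion (i) of the theorem holds. If $T$ is alternating, or classical over a field of $\eps$-bounded order, then conclusion (iii) holds. So we may assume that $T$ is of Lie type, of rank $\ell$ over $\mathbb F_q$, with $q$ as large as we wish in terms of $m$.

We claim that $L$ is quasisimple. Since $L$ is perfect, it suffices to show that $L$ centralises each of its chief factors $W$ below $L_0$. Suppose not. Then $\cent LW\le L_0$, and also $|W:\cent Wh|\le m$. If $W$ is abelian, then $|[W,h]|\le m$. If $W$ is semisimple, then the core of $\cent Wh$ in $W$ has index at most $m!$, and its direct complement contains $[W,h]$. In both cases $|[W,h]|\le m!$.

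By (L3), there is a subgroup $X$ of $L$ that maps onto $T$ and is generated by $k\le\ell/a$ conjugates $h_1,\ldots,h_k$ of $h$. The group $U=[W,X]=[W,h_1]\cdots[W,h_k]$ has order at most $(m!)^k$. The group $\cent XU/\cent XW$ acts trivially on $U$ and on $W/U$, so it is abelian. Hence the image of $\cent XU$ in $T$ is abelian and normal, and therefore trivial. So $T$ is a section of $\Aut(U)$. As $U$ is generated by at most $\log_2|U|$ elements, (L1) gives
$$a\ell^2\log_2q\le\log_2|T|\le(\log_2|U|)^2\le(\ell/a)^2(\log_2m!)^2.$$
This fails for large $q$, and the claim follows.

If $L$ moves a point $v$, then $L_v\Z L\ne L$ because $L$ is perfect. By Lemma~\ref{lem:Lie} and (L2), the fixed-point-ratio of $h$ on $v^L$ is then at most $(2/a)q^{-a^4/5}$, which we may assume to be less than $1/2m$. Since $\fpr(h)\ge1/m$, the group $L$ has at least $n/2m$ fixed points. If $\Z L=1$, then $L$ satisfies (ii). Otherwise, distinct conjugates of the component $L$ commute, so $\Z L$ lies in the centre of $\langle L^G\rangle$. Any subgroup of prime order of $\Z L$ is then a lamp satisfying (ii).
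\end{proof}

\section{Proof of Theorem~\ref{thm:radical}}\label{sec:radical}

Theorem~\ref{thm:lamp} provides a normal quotient of smaller valency. To argue by induction we must control the kernel of the action on this quotient, and we do so one layer at a time.

\begin{hypothesis}\label{hyp:kernel}{\rm
The graph $\Gamma$ is connected of valency at most $d$, the group $G\le\Aut(\Gamma)$ is vertex-transitive, $S\ne1$ is a normal subgroup of $G$ that is a direct power of a simple group $T$, and $K$ is the kernel of $G$ on the $S$-orbits.}
\end{hypothesis}

The use of the orbits on arcs at the end of the next proof follows \cite[Lemma~1.13]{PS}.

\begin{lemma}\label{lem:abelian}
Assume Hypothesis~\ref{hyp:kernel} with $T$ of prime order $p$. Then $K_v$ is $c$-layered for some $d$-bounded $c$.
\end{lemma}

\begin{proof}
Write $S$ additively and view it as an $\mathbb F_pK$-module. Since $K=SK_v$, each $S_v$ is a submodule. Let $U=\sum_vS_v$, a normal subgroup of $G$. We first bound the structure of $U$.

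Let $\mathfrak r$ be the Jacobson radical of $\mathbb F_pK$ and let $S^{(j)}=\{s\in S\mid s\mathfrak r^j=0\}$. This is the socle series of $S$, and its terms are normal in $G$. As $j$ grows, the partition of $\Gamma(v)$ into $S^{(j)}_v$-orbits becomes coarser. So for some $j<d$ the groups $S^{(j)}_v$ and $S^{(j+1)}_v$ have the same orbits on $\Gamma(v)$, and by transitivity the same $j$ serves for all $v$. For every arc $(v,w)$ we then have $S^{(j+1)}_v=S^{(j)}_v+S^{(j+1)}_{vw}$, whence
$$S^{(j+1)}_v\mathfrak r^j=S^{(j+1)}_{vw}\mathfrak r^j=S^{(j+1)}_w\mathfrak r^j.$$
By connectivity this group fixes every vertex, so it is trivial. Thus $S^{(j+1)}_v=S^{(j)}_v$. The socle series of $S_v$ increases strictly until it reaches $S_v$, so $S_v\le S^{(j)}$. Therefore $U\le S^{(d)}$.

List the vertices as $v=v_1,v_2,\ldots$ so that each $v_i$ with $i>1$ has an earlier neighbour $u_i$. The quotient of $S_{v_1}\cap\cdots\cap S_{v_{i-1}}$ by $S_{v_1}\cap\cdots\cap S_{v_i}$ embeds in $S_{u_i}/S_{u_iv_i}$, which has order at most $d$. So every composition factor of the module $S_v$, and hence of $U$, has order at most $d$. In particular $p\le d$ unless $U=0$.

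The series $U_i=U\cap S^{(i)}$, $0\le i\le d$, has completely reducible factors. Let $Q$ be the kernel of $K$ on all of them. Then $K/Q$ embeds in a direct product of groups of order at most $d!$. Moreover, the subgroups $\{x\in Q\mid U_i(x-1)\le U_{i-k}\hbox{ for all }i\}$, for $1\le k\le d$, form a series from $Q$ to $\cent KU$ whose factors are elementary abelian $p$-groups (here $U_i=0$ for $i<0$). So $K/\cent KU$ is $(d!+d)$-layered.

Now let $J$ be the subgroup of $K$ preserving each $S$-orbit on arcs. The arcs starting in a given $S$-orbit on vertices form at most $d$ such orbits, so $K/J$ embeds in a direct power of $\Sym(d)$. For each arc $(v,w)$ we have $J=SJ_{vw}$, so $J_v=S_vJ_{vw}$ and
$$UJ_v=UJ_{vw}=UJ_w.$$
By connectivity $UJ_v$ does not depend on $v$, so $J_v$ preserves every $U$-orbit. A transitive abelian group is its own centraliser in the symmetric group. Hence $\cent{J_v}U$ acts on each $U$-orbit as a subgroup of the group induced by $U$. So it is an elementary abelian $p$-group, and it is trivial if $U=0$. Finally, $K_v/\cent{J_v}U$ embeds in $K/J\times K/\cent KU$, and Lemma~\ref{lem:layered}(ii) completes the proof.
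\end{proof}

\begin{lemma}\label{lem:nonabelian}
Assume Hypothesis~\ref{hyp:kernel} with $T$ non-abelian, and let $R=R_\eps(G)$. Then $K\cap R$ is $c$-layered for some $(d,\eps,|T|)$-bounded $c$.
\end{lemma}

\begin{proof}
In this proof ``bounded'' means $(d,\eps,|T|)$-bounded. On an orbit $v^S$, the group $\cent KS$ induces a group isomorphic to a subgroup of $\mathbf N_S(S_v)/S_v$. So $\cent KS$ embeds in a direct product of sections of $S$, and it is $|T|^2$-layered. If all orbits of $K\cap R$ on the simple factors of $S$ have length at most $k$, then $(K\cap R)/\cent{K\cap R}S$ embeds in a direct power of $\Aut(T)\wr\Sym(k)$. It therefore suffices to bound these orbits. Let $I$ be a $G$-orbit on the simple factors.
\smallskip

\noindent{\sc Suppose that the members of $I$ have fixed vertices.}
Each member of $I$ then fixes $v$ and moves $w$, for some arc $(v,w)$. The set of all simple factors that fix $v$ and move $w$ is $K$-invariant, because $K=SK_v=SK_w$. Their product acts faithfully on $\Gamma(v)$, so there are at most $d!$ of them. This bounds the $K$-orbits on $I$.
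\smallskip

\noindent{\sc Suppose that no member of $I$ fixes a vertex.}
Let $g\in G$ satisfy $\fpr(g)\ge\eps$. We claim that the number $s$ of members of $I$ moved by $g$ is bounded. Taking alternate members of each cycle, choose $T_1,\ldots,T_e\in I$ with $e\ge s/3$ such that $X=T_1\times\cdots\times T_e$ commutes with $X^g$. Let $v$ and $C_u$ be as in Lemma~\ref{lem:average}(iii).

Let $H_i$ be the projection to $T_i$ of $X_v\cap(T_i\times\cdots\times T_e)$, and let $r$ be the number of $i$ with $H_i\ne T_i$. Since $|X_v|=\prod|H_i|$, we have $|X:X_v|\le|T|^r$. As $X_v$ contains no $T_i$, it is core-free in $X$. Hence
\begin{equation}\label{eq:corefree}
|T|^e\le(|T|^r)!.
\end{equation}

The elements of $C_u$ with prescribed first $i-1$ coordinates have their $i$th coordinate in a single right coset of $H_i$. So, for fixed $u=(u_1,\ldots,u_e)$, the proportion of $x\in X$ with $u^x\in C_u$ is at most $\prod_i\mu_i(u_i)$, where $\mu_i(u_i)$ is the largest proportion of the class $u_i^{T_i}$ lying in one right coset of $H_i$. If $u_i\ne1$, then the elements $yz^{-1}$ with $y,z\in u_i^{T_i}$ generate $T_i$. So $\mu_i(u_i)\le1-1/|T|$ whenever $u_i\ne1$ and $H_i\ne T_i$. Averaging over $u$, we obtain
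$$\eps^2\le\left(1-\frac1{2|T|}\right)^r.$$
This bounds $r$, and~\eqref{eq:corefree} then bounds $s$, say by $s_0$. The claim is proved.

Now consider an $R$-orbit on $I$ of length greater than $1$, and split it into $k\ge2$ blocks permuted primitively by $R$. By the definition of $R$, some $g$ with $\fpr(g)\ge\eps$ moves a block. So the blocks have size at most $s_0$, and $g$ moves at most $s_0$ blocks. By Jordan's theorem on minimal degree \cite[Section~3.3]{DM}, either $k$ is $s_0$-bounded or $R$ induces $\Alt(k)$ or $\Sym(k)$ on the blocks. In the latter case Lemmas~\ref{lem:average}(ii) and~\ref{lem:simple} bound $k$. This bounds the $R$-orbits on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radical}]
Say that a group is {\em layered} if it is $c$-layered for some $(d,\eps)$-bounded $c$. By Lemma~\ref{lem:layered}(i), it suffices to show that $R=R_\eps(G)$ is layered. We use induction on $d$, the case of valency $0$ being trivial.

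We may assume $R\ne1$. Let $L$ be as in Theorem~\ref{thm:lamp} and let $N=\langle L^G\rangle$. By Lemma~\ref{lem:layered}(iii), $N$ is layered. Refining a characteristic series, we obtain normal subgroups $1=N_0<\cdots<N_t=N$ of $G$, with $t$ bounded, such that each $N_{i+1}/N_i$ is a direct power of a simple group of bounded order.

Let $K_i$ be the kernel of $G$ on the $N_i$-orbits. In the action on $\Gamma/N_i$, the image of $R$ lies in $R_\eps(G/K_i)$. If $N_{i+1}\le K_i$, then $K_{i+1}=K_i$. Otherwise Hypothesis~\ref{hyp:kernel} holds for $\Gamma/N_i$ and $G/K_i$, with $S=N_{i+1}K_i/K_i$ and $K=K_{i+1}/K_i$. By Lemma~\ref{lem:abelian} (with $K=SK_v$) or Lemma~\ref{lem:nonabelian}, the group $(R\cap K_{i+1})/(R\cap K_i)$ is layered. Hence $R\cap K_t$ is layered.

Since $N$ is not semiregular, $\Gamma/N$ has valency less than $d$. By induction $R_\eps(G/K_t)$ is layered, and so is its subgroup $RK_t/K_t\cong R/(R\cap K_t)$. Therefore $R$ is layered.
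\end{proof}

\section{Proof of Theorem~\ref{thm:half}}\label{sec:half}

If an abelian normal subgroup $A$ of $G$ has a non-trivial stabiliser $A_v$, then any subgroup of prime order of $A_v$ is a lamp as required; in the case of a graph its order is at most $d!$. So we may work under the following assumption.

\begin{hypothesis}\label{hyp:half}{\rm
Every abelian normal subgroup of $G\le\Sym(\Omega)$ is semiregular, and $1\ne g\in G$ satisfies $\fpr(g)>1/2$.}
\end{hypothesis}

Any two conjugates of $g$ have a common fixed point. Hence
\begin{equation}\label{eq:fixes}
[g,x]\hbox{ fixes a point for every }x\in G.
\end{equation}

\begin{lemma}\label{lem:Fitting}
Under Hypothesis~\ref{hyp:half}, the element $g$ centralises the Fitting subgroup of $G$.
\end{lemma}

\begin{proof}
Suppose not, and let $M$ be minimal among the nilpotent normal subgroups of $G$ not centralised by $g$. Then $M$ is a $p$-group for some prime $p$, and $M$ is non-abelian by~\eqref{eq:fixes}. The group $N=\langle g^G\rangle$ centralises every normal subgroup of $G$ properly contained in $M$. If $[M,N]<M$, then $[M,N]$ lies in the semiregular group $\Z N$, and~\eqref{eq:fixes} shows that $g$ centralises $M$. Hence $M=[M,N]\le N$.

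It follows that every normal subgroup of $G$ properly contained in $M$ lies in $Z=\Z M$. So $V=M/Z$ is an irreducible $\mathbb F_pG$-module. Also $N$ centralises $Z$, and $g$ acts non-trivially on $V$.

Write $V$ and $Z$ additively. Commutation gives a non-degenerate alternating bi-additive map $\beta\colon V\times V\to Z$, which is $N$-invariant and $G$-equivariant. Let $\theta=g-1\in\mathrm{End}(V)$ and $B=V\theta\ne0$. From $\beta(x\theta,y)=\beta(x,yg^{-1}-y)$ we get $B^\perp=\ker\theta$.

For $v\in\Omega$ let $W_v=M_vZ/Z$, and let $f(v)$ be the proportion of points of $v^M$ fixed by $g$. Both depend only on $v^M$, and the mean of $f$ over $\Omega$ is $\fpr(g)>1/2$. Since $[M_v,M_v]\le Z_v=1$, the subspace $W_v$ is totally isotropic. If $g$ fixes $v$, then $f(v)$ is the proportion of $x\in M$ with $[g,x]\in M_v$. The image of $[g,x]$ in $V$ is $-(Zx)\theta$, which is uniformly distributed on $B$. Hence, for every $v$,
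\begin{equation}\label{eq:f}
f(v)\le\frac1{|B:B\cap W_v|}.
\end{equation}
Let $\Omega_B=\{v\mid B\le W_v\}$. Outside $\Omega_B$ we have $f\le1/p$, so $f(v)>1/2$ for some $v\in\Omega_B$. In particular $B\le B^\perp$, that is, $\theta^2=0$.

We next bound $f$ on $\Omega_B$. Put $\gamma(x,y)=\beta(x\theta,y)$, a non-zero bi-additive map. Let $v\in\Omega_B$ be fixed by $g$. For $x\in M$ we have $[g,x]\in M_v\times Z$, and its second component defines a function $\kappa\colon V\to Z$. The proportion of zeros of $\kappa$ is $f(v)$. The identity $[g,xy]=[g,y][g,x][[g,x],y]$ gives
$$\kappa(x+y)=\kappa(x)+\kappa(y)-\gamma(x,y)\qquad(x,y\in V).$$
So $\gamma$ is symmetric, and for all $u,x,y\in V$,
$$\kappa(u+x+y)-\kappa(u+x)-\kappa(u+y)+\kappa(u)=-\gamma(x,y).$$
Fix $x,y$ with $\gamma(x,y)\ne0$. For each $u$, one of the four terms on the left is non-zero. Therefore $f\le3/4$ on $\Omega_B$. If we can take $x=y$, then at most three distinct arguments occur, so $f\le2/3$ on $\Omega_B$. If moreover $p=2$, then only two occur, so $f\le1/2$ on $\Omega_B$.
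\smallskip

\noindent{\sc Suppose $p$ is odd.}
As $\gamma$ is symmetric and non-zero, $\gamma(x,x)\ne0$ for some $x$. So $f\le2/3$ on $\Omega_B$, and $f\le1/3$ elsewhere. The $G$-conjugates of $B$ span $V$, so one of them, say $B'$, is not orthogonal to $B$. Then $\Omega_B$ and $\Omega_{B'}$ are disjoint sets of the same size. Hence $|\Omega_B|\le|\Omega|/2$ and $\fpr(g)\le1/2$, a contradiction.
\smallskip

\noindent{\sc Suppose $p=2$.}
Since $f$ exceeds $1/2$ somewhere on $\Omega_B$, we have $\beta(x\theta,x)=0$ for all $x$. Also $g^2$ acts trivially on $V$, so $\beta(x\theta,y)=\beta(x,y\theta)$.

The irreducible group $G/\cent GV$ has no non-trivial normal $2$-subgroup. By the Baer-Suzuki theorem, $g$ has a conjugate $g'$ such that $\langle g,g'\rangle$ does not induce a $2$-group on $V$. Let $\theta'=g'-1$, $B'=V\theta'$ and $\eta=\theta\theta'\theta$. If $\eta=0$, then every word of length $4$ in $\theta$ and $\theta'$ vanishes, and $\langle g,g'\rangle$ induces a $2$-group. So $\eta\ne0$. For every $x\in V$,
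$$\beta(x\eta,x)=\beta((x\theta)\theta',x\theta)=0.$$
If $\eta$ had rank $1$, its image would be orthogonal to $V\setminus\ker\eta$, which spans $V$. So $|B\theta'|\ge|V\eta|\ge4$, that is, $|B:B\cap\ker\theta'|\ge4$.

For $v\in\Omega_{B'}$ we have $W_v\le(B')^\perp=\ker\theta'$. So $\Omega_{B'}$ is disjoint from $\Omega_B$, and~\eqref{eq:f} gives $f\le1/4$ on it. Now $|\Omega_{B'}|=|\Omega_B|$, while $f\le3/4$ on $\Omega_B$ and $f\le1/2$ at all remaining points. Hence $\fpr(g)\le1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
The centraliser of the generalised Fitting subgroup of $G$ is abelian and normal, hence semiregular, so it does not contain $g$. By Lemma~\ref{lem:Fitting}, some component $L$ of $G$ is not centralised by $g$. It is a quasisimple lamp, and we show that it is not semiregular.

If $L^g=L$, then some $[g,x]$ with $x\in L$ is a non-identity element of $L$, and~\eqref{eq:fixes} applies. Otherwise $L$ commutes with $L^g$. If $L$ were semiregular, the cosets $C_u$ in Lemma~\ref{lem:average}(iii) would be singletons. Since $|L:\Z L|\ge60$ and every proper subgroup of the perfect group $L$ has index at least $5$, we would get
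$$\frac14<\fpr(g)^2\le\frac1{|L|}\sum_{u\in L}\frac1{|u^L|}\le\frac1{60}+\frac15,$$
which is false. This proves the first assertion.

A component that does not centralise a normal subgroup is contained in it, so $L\le\langle g^G\rangle$. In the case of a graph, Theorem~\ref{thm:radical} with $\eps=1/2$ bounds $|L/\Z L|$ in terms of $d$, and Schur's theorem bounds $|L|$.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:zero}]
Suppose that $\Gamma$ has valency $d$ and that $G$ has relative fixity at least $\eps$. Let $N$ be the normal closure of the lamp in Theorem~\ref{thm:lamp}. Then $N$ is not semiregular and, by Lemma~\ref{lem:layered}, its $k$-generated subgroups have $(d,\eps,k)$-bounded order.

By connectivity there is an edge $\{v,w\}$ with $N_v\ne N_w$. These groups have the same order, so we can choose $x\in N_v\setminus N_w$ and $y\in N_w\setminus N_v$. The images of $\{v,w\}$ under $\langle x,y\rangle$ form a subgraph of bounded size with minimum valency at least $2$. So the girth of $\Gamma$ is $(d,\eps)$-bounded, which proves (i).

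If $G$ is locally-$P$ with $P$ quasiprimitive, then $N_v$ is transitive on $\Gamma(v)$ and $N_w$ is transitive on $\Gamma(w)$. Each of them has a subgroup with the same property generated by at most $d$ elements. By connectivity these two subgroups generate an edge-transitive group, so $|\V\Gamma|$ is $(d,\eps)$-bounded.

Conversely, let $P$ have degree $d$ and let $1\ne Q\unlhd P$ have $e\ge2$ orbits. The group $H=P\wr\Sym(2)$ is locally-$P$ on $K_{d,d}$, and $K_{d,d}/(Q\times Q)=K_{e,e}$. For $k\ge1$, let $\Delta$ be the connected regular cover of $K_{e,e}$ given by the map from its fundamental group onto $H_1(K_{e,e};\mathbb Z_k)$. This cover has degree $k^{(e-1)^2}$, and every automorphism of $K_{e,e}$ lifts to it.

Let the vertices of $\Gamma$ be the pairs $(u,u')\in\V K_{d,d}\times\V\Delta$ whose entries have the same image in $K_{e,e}$. Two pairs are adjacent when they are adjacent in both coordinates. Then $\Gamma\cong\Delta[(d/e)K_1]$ is connected, and the first projection is a covering of $K_{d,d}$. Let $G$ consist of the pairs $(x,x')$, where $x\in H$ and $x'$ lifts the automorphism of $K_{e,e}$ induced by $x$. Then $G$ is vertex-transitive, and $G_{(u,u')}$ projects isomorphically onto $H_u$, so $G$ is locally-$P$. If $1\ne x\in Q\times1$, then $(x,1)$ fixes at least half of the vertices. Letting $k\to\infty$ completes the proof of (ii).
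\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:soluble}]
Let $c$ be the constant of Lemma~\ref{lem:abelian} for valency at most $d$. We show by induction on $|\V\Gamma|$ that, if $\Gamma$ has valency $e\le d$, then $G_v$ is $(e+1)c$-layered. This is clear if $G=1$. Otherwise let $S$ be a minimal normal subgroup of $G$ and let $K$ be the kernel on its orbits. By Lemma~\ref{lem:abelian}, $K_v$ is $c$-layered, and $G_v/K_v$ is a vertex-stabiliser for $G/K$ acting on $\Gamma/K$. If $K_v=1$, we are done by induction. If $K_v\ne1$, then $\Gamma/K$ has valency less than $e$. So $G_v/K_v$ is $ec$-layered by induction, and $G_v$ is $(e+1)c$-layered.
\end{proof}

\end{document}
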